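\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\omega}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\gt}{\mathrm{gt}}
\newcommand{\demo}{\noindent{\bf Proof}\hskip10pt}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\large Gossiping in Rotational Cayley Graphs: Structure and Optimal Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bermond, Kodate and P\'erennes proved in 1996 that a Cayley graph of order $n$ and valency $d$ with a complete rotation can gossip in $\lceil (n-1)/d\rceil$ rounds, provided the fixed points of the rotation are independent and do not form a vertex cut. Their conjecture that such a cut never occurs is false, and the gossip time of a general rotational Cayley graph has remained undetermined. We prove that it always equals $\lceil (n-1)/d\rceil$. The same value is obtained for every arc-regular graph in which two vertices have at most $2d/3$ common neighbours.
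\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple and connected, with at least two vertices. In the {\it gossiping} (or all-to-all broadcast) problem, every vertex of a graph $\G$ starts with its own packet and must obtain all the others. We use the store-and-forward, all-port, full-duplex model: in each round, every arc $(u,v)$ may carry one packet which $u$ held before that round. The least number of rounds needed is the {\it gossip time} $\gt(\G)$. If $\G$ has $n$ vertices and valency $d$, then a vertex receives at most $d$ packets per round, so
$$\gt(\G)\ge \lceil (n-1)/d\rceil .$$

Let $G$ be a group with a generating set $S=S^{-1}$, where $1\notin S$. The Cayley graph $\Cay(G,S)$ has vertex set $G$ and edges $\{g,gs\}$, $s\in S$. A {\it complete rotation} is an automorphism $\w$ of $G$ which permutes $S$ in a single cycle, and a Cayley graph having one is called {\it rotational}. Hypercubes, star graphs and tori with equal sides are examples. The rotational Cayley graphs are exactly the underlying graphs of balanced regular Cayley maps. We refer to \cite{HMP,SS,TZ} for their general theory.

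Complete rotations were introduced by Bermond, Kodate and P\'erennes \cite{BKP} in order to attain the bound above. An $\w$-orbit of length $d$ can be delivered in exactly one round, so the difficulty lies in the shorter orbits, whose nonidentity elements are called the {\it fixed points} of $\w$. It is proved in \cite{BKP} that the bound is attained if the fixed points are independent and do not form a vertex cut, and it is conjectured there that they never form a vertex cut. Lichiardopol disproved this conjecture (see \cite[Section 1.1]{TZ}), and Thomson and Zhou \cite{TZ} gave infinitely many counterexamples. Zhou \cite{Z} extended the criterion of \cite{BKP} to other groups of automorphisms, keeping both hypotheses. Further optimal schedules are known for hypercubes \cite{Fab} and for families of Frobenius graphs \cite{FZ,Z}. As far as we know, the following question has remained open.

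\vskip 3mm
{\it Does every rotational Cayley graph of order $n$ and valency $d$ have gossip time $\lceil (n-1)/d\rceil$?}
\vskip 3mm

We show that the answer is yes. The solution is divided into four theorems. Call a graph of valency $d$ {\it spread} if any two distinct vertices have at most $2d/3$ common neighbours. For a set $F$ of vertices, let $\partial F$ be the set of vertices outside $F$ with a neighbour in $F$, and let $F^*$ be the complement of $F\cup\partial F$. The first theorem says that nontrivial cuts of spread arc-transitive graphs are much larger than the valency.

\begin{theorem}\label{main1}
Let $\G$ be a spread arc-transitive graph of valency $d$ and diameter at least $3$. If $|F|\ge2$ and $|F^*|\ge 2$, then $|\partial F|>4d/3-2$.
\end{theorem}

This surplus allows a schedule to cross a cut formed by short orbits without leaving any arc idle.

\begin{theorem}\label{main2}
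Let $\G$ be a spread graph of order $n$ and valency $d$ with a group of automorphisms acting regularly on its arcs. Then $\gt(\G)=\lceil (n-1)/d\rceil$.
\end{theorem}

Two distinct vertices are {\it twins} if they have the same neighbours. The third theorem describes the twin-free rotational graphs which are not spread. In it, $\ZZ_d$ acts on $G$ through the powers of $\w$.

\begin{theorem}\label{main3}
Let $\G=\Cay(G,S)$ be a twin-free graph of valency $d$ with a complete rotation $\w$, and suppose that $\G$ is not spread. Then $\ZZ_d=\La\oplus K$ and $G=N\rtimes G_0$, where $N\ne1$ and $G_0$ are $\w$-invariant, $K$ acts trivially on $N$, and $\La$ acts trivially on $G_0$. Moreover $S=\Om S_0$, where
\begin{enumerate}
\item[\rm(1)] $\Om=\Om^{-1}$ is a $\La$-orbit in $N$, normalised by $G_0$, with $|\Om|=|\La|>|N|/2$;
\item[\rm(2)] $S_0$ is a $K$-orbit in $G_0$ with $|S_0|=|K|$.
\end{enumerate}
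If $G_0\ne1$, then $\w$ restricts to a complete rotation of $\G_0=\Cay(G_0,S_0)$, and $\nu x\mapsto(\nu,x)$ is an isomorphism from $\G$ to $\Cay(N,\Om)\times\G_0$.
\end{theorem}

The last theorem answers the question.

\begin{theorem}\label{main4}
Every rotational Cayley graph of order $n$ and valency $d$ has gossip time $\lceil (n-1)/d\rceil$.
\end{theorem}

We add three remarks.

\vskip 2mm
(1) Hamidoune, Llad\'o and L\'opez \cite{HLL} obtained the bound $|\partial F|\ge d+1$ for twin-free arc-transitive graphs, apart from a few small valencies. The constant $4/3$ in Theorem~\ref{main1} is best possible. Indeed, let $\G_0$ be arc-transitive of girth at least $5$ and diameter at least $3$. Then $K_4\times\G_0$ is spread, and two vertices with the same second coordinate form a set $F$ with $|\partial F|=4d/3$.

\vskip 2mm
(2) Theorem~\ref{main2} does not require a Cayley graph. It applies, for instance, to the underlying graph of any orientably-regular map, when this graph is simple and has no $4$-cycle.

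\vskip 2mm
(3) Theorem~\ref{main4} fails for general Cayley graphs, whose diameter may exceed $\lceil (n-1)/d\rceil$; see \cite[Section 4]{Fab}. We do not know whether it holds for all arc-transitive graphs.

\vskip 3mm
Section 2 collects the preliminary results, and Sections 3--6 prove Theorems~\ref{main1}--\ref{main4} in turn. Section 6 also contains an application to regular Cayley maps and some examples. The following notation is used throughout.

\vskip 2mm
{\it
$\G(v)$ and $\G[v]$: the set of neighbours of $v$, and the set $\G(v)\cup\{v\}$;

$\G_1\times\G_2$: the direct product, in which two pairs are adjacent when they are adjacent in both coordinates;

$X_v$: the stabiliser of the vertex $v$ in the group $X$;

$N\rtimes H$: a semidirect product with normal subgroup $N$.}

\section{Preliminary Results}

We need the theorem of Mader and Watkins on connectivity, and a standard consequence of Hall's theorem.

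\begin{prop}\label{conn}{\rm\cite{Mad,Wat}}
In an arc-transitive graph of valency $d$, we have $|\partial F|\ge d$ whenever $F$ and $F^*$ are nonempty.
\end{prop}

\begin{prop}\label{hall}
Let a bipartite graph, not necessarily connected, have parts $P$ and $Q$. Suppose that its edges have nonnegative weights, with sum $1$ at each vertex of $P$ and at most $1$ at each vertex of $Q$. Then some matching covers $P$.
\end{prop}

The next result is needed only for Corollary~\ref{maps}.

\begin{prop}\label{dyl}{\rm\cite[Theorem 1.1]{DYL}}
The orientation-preserving automorphism group of a regular Cayley map of $\ZZ_p^r$ has a normal subgroup isomorphic to $\ZZ_p^r$ which is regular on the vertices.
\end{prop}

Let $X$ be an arc-transitive group of automorphisms of a graph $\G$ of order $n$ and valency $d$, and fix a vertex $o$. The orbits of $X_o$ are called {\it cells}; thus $\{o\}$ and $S=\G(o)$ are cells. Two cells are {\it adjacent} if an edge joins them, and then every vertex of either has a neighbour in the other.

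\begin{defi}
A {\rm plan} of length $q\ge1$ assigns nonnegative integers $w_1(O),\dots,w_q(O)$ to each cell $O\ne\{o\}$, subject to the two conditions below. We call $O$ {\rm complete} after round $t$ if $w_1(O)+\dots+w_t(O)=|O|$, and we regard $\{o\}$ as complete from the start.
\begin{enumerate}
\item[\rm(P1)] $\sum_O w_t(O)=d$ for each $t$, and $\sum_t w_t(O)\le|O|$ for each $O$.
\item[\rm(P2)] If $w_t(O)>0$, then $O$ is adjacent to a cell complete after round $t-1$.
\end{enumerate}
Let $U$ be the union of the cells other than $\{o\}$ which are complete after round $q$. The plan is {\rm dominating} if every vertex outside $U\cup\{o\}$ has a neighbour in $U$, and {\rm total} if every vertex has a neighbour in $U$.
\end{defi}

Every plan has $w_1(S)=d$, and this assignment alone is a plan of length $1$. The following lemma turns plans into schedules. It replaces the explicit listing of rotation orbits used in \cite{BKP,Fab} by a matching argument, and so works for any arc-transitive group.

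\begin{lem}\label{plan}
If $\G$ has a dominating plan, then $\gt(\G)=\lceil (n-1)/d\rceil$.
\end{lem}
\demo Put $T=\lceil (n-1)/d\rceil$. Distribute the remaining weight $n-1-qd$ over rounds $q+1,\dots,T$, at most $d$ to each round, so that all cells become complete. Since the plan is dominating, (P2) still holds. For each $O\ne\{o\}$, choose an adjacent cell $O^-$ which is complete before the first round in which $O$ has positive weight.

Say that a pair $(x,v)$ of vertices has {\it type} $O$ if some element of $X$ maps $x$ to $o$ and $v$ into $O$. Fix $v$. The vertices $x$ for which $(x,v)$ has type $O$ form an $X_v$-orbit $O(v)$ of length $|O|$. For $x\in O(v)$, the number $c_O$ of vertices $u\in\G(v)$ for which $(x,u)$ has type $O^-$ is positive and independent of $x$. As $X_v$ is transitive on $\G(v)$, each $u\in\G(v)$ arises in this way from exactly $c_O|O|/d$ vertices $x\in O(v)$.

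Form a bipartite graph on the vertices $x\ne v$ and the pairs $(u,t)$ with $u\in\G(v)$ and $1\le t\le T$. Join $x\in O(v)$ to $(u,t)$ if $(x,u)$ has type $O^-$ and $w_t(O)>0$, and give this edge the weight $w_t(O)/(c_O|O|)$. The weights sum to $1$ at each $x$, and to $\sum_O w_t(O)/d\le1$ at each $(u,t)$. By Proposition~\ref{hall}, some matching covers all $x\ne v$. When $x$ is matched with $(u,t)$, let $u$ send the packet of $x$ to $v$ in round $t$.

Do this for every $v$. Each arc carries at most one packet per round. In the transmission just described, either $u=x$, or $u$ is scheduled to receive the packet in a round $t'$ with $w_{t'}(O^-)>0$, and then $t'<t$. By induction on $t$, all transmissions are valid. Hence $\gt(\G)\le T$.
\qed

\section{Cuts of Spread Graphs}

This section proves the first theorem, using Hamidoune's method of $2$-atoms \cite{Ham,HLL}.

\vskip 3mm
\noindent{\bf Theorem \ref{main1}} {\it Let $\G$ be a spread arc-transitive graph of valency $d$ and diameter at least $3$. If $|F|\ge2$ and $|F^*|\ge 2$, then $|\partial F|>4d/3-2$.}
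\vskip 3mm

Let $\kappa$ be the minimum of $|\partial F|$ over the sets $F$ with $|F|,|F^*|\ge2$. Assume, for a contradiction, that
$$\kappa\le 4d/3-2.$$
Then $d\ge6$ by Proposition~\ref{conn}. A set attaining the minimum is a {\it fragment}. If $F$ is a fragment, then so is $F^*$, because $\partial(F^*)\subseteq\partial F$. Fix a fragment $A$ of least size $\alpha$. The first lemma is due to Hamidoune \cite[Section 4]{Ham}, and we include its short proof.

\begin{lem}\label{atom}
If $F$ is a fragment and $|A\cap F|\ge2$, then $A\subseteq F$. The same holds for every image of $A$ under an automorphism.
\end{lem}
\demo We have $|\partial(A\cap F)|+|\partial(A\cup F)|\le|\partial A|+|\partial F|=2\kappa$ and $|\partial(A\cap F)|\ge\kappa$. So $|\partial(A\cup F)|\le\kappa$, and
$$|(A\cup F)^*|\ge|F^*|-(\alpha-2)\ge2.$$
Thus $|\partial(A\cup F)|\ge\kappa$, which makes $A\cap F$ a fragment. The minimality of $\alpha$ gives $A\subseteq F$.
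\qed

The images of $A$ under automorphisms of $\G$ will be called {\it lines}.

\begin{lem}\label{lines}
The set $A$ induces a connected regular graph, of valency $\delta\ge1$ say, and every edge lies in exactly one line. Every vertex lies on exactly $j=d/\delta\ge2$ lines, which are permuted transitively by its stabiliser. Distinct lines share at most one vertex, and a line not contained in $A^*$ has at most one vertex in $A^*$.
\end{lem}
\demo The last sentence follows from Lemma~\ref{atom}. If $A$ contained no edge, two of its vertices would have at least $2d-\kappa>2d/3$ common neighbours. So $A$ contains an edge. The component of the induced graph containing this edge is a fragment, and hence equals $A$.

By arc-transitivity every edge lies in a line, which is then unique. An automorphism taking one arc of $A$ to another must therefore preserve $A$. This gives the regularity of $A$ and the assertions on the lines through a vertex. Finally $\delta<d$, because $\G$ is connected and $A^*\ne\emptyset$.
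\qed

Let $b=|\G[u]\setminus\G[v]|$, where $uv$ is any edge.

\begin{lem}\label{ineq}
The following inequalities hold:
\begin{enumerate}
\item[\rm(1)] $b>d/3$;
\item[\rm(2)] $\alpha(d-\delta)\le(\delta+1)\kappa$;
\item[\rm(3)] $\alpha(\alpha-2)(j-1)\le\kappa j$;
\item[\rm(4)] $\alpha\ge 2d/3+4-2j$, and $\alpha\ge2d/3+6-2j$ if $A$ is a clique.
\end{enumerate}
\end{lem}
\demo Choose a shortest path $u_0u_1u_2u_3$ between two vertices at distance $3$. By arc-transitivity we may take $u_1,u_2\in A$. The sets $\G[u_0]$ and $\G[u_3]$ are disjoint.

(1) We have $d+1=|\G[u_0]\setminus\G[u_3]|\le3b$.

(2) For $u\in A$, there are $d(d-1)$ paths of length $2$ starting at $u$. The $j$ lines through $u$ meet only in $u$ and are permuted transitively by its stabiliser. So at most $\delta(d-1)$ of these paths end in $A$. Exactly $\delta(\delta-1)$ of them lie inside $A$, so at most $\delta(d-\delta)$ end in $A$ and have their middle vertex in $\partial A$. Put $f(y)=|\G(y)\cap A|$. Summing over $y\in\partial A$, we obtain
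$$\sum f(y)=\alpha(d-\delta),\qquad \sum f(y)(f(y)-1)\le\alpha\delta(d-\delta).$$
By the Cauchy--Schwarz inequality, $\alpha^2(d-\delta)^2/\kappa\le(\delta+1)\alpha(d-\delta)$.

(3) Exactly $\alpha(j-1)$ lines other than $A$ meet $A$. Each has one vertex in $A$ and at most one in $A^*$, and hence at least $\alpha-2$ in $\partial A$. Each vertex of $\partial A$ lies on only $j$ lines.

(4) By Lemma~\ref{lines}, a vertex of $A\cup\partial A$ has at most $j$ neighbours in $A^*$. Applying this to $u_0$ and $u_3$ gives
$$2(d+1-j)\le\alpha+\kappa\le\alpha+4d/3-2.$$
If $A$ is a clique, then the lines containing $u_0u_1$ and $u_2u_3$ are cliques meeting $A$, so they miss $A^*$. In that case $j$ may be replaced by $j-1$.
\qed

\noindent{\bf Proof of Theorem~\ref{main1}}\hskip10pt For $u\in A$ put $E(u)=\partial A\setminus\G(u)$. Then
$$|E(u)|=\kappa-d+\delta\le d/3-2+\delta.$$
The numbers (1)--(4) below refer to Lemma~\ref{ineq}.

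\vskip 2mm
{\it Case 1: $A$ is a clique.}

For distinct $u,v\in A$ we have $\G[u]\setminus\G[v]\subseteq E(v)$, so (1) gives $\delta\ge3$. Substituting $\alpha=\delta+1$ and $d=j\delta$ in (4), we get $(2j/3-1)(\delta-3)+2\le0$. This is impossible.

\vskip 2mm
From now on $A$ is not a clique, so $\delta\ge2$ and $\alpha\ge\delta+2$.

\vskip 2mm
{\it Case 2: $\delta=2$.}

By (2), $\alpha\le(4d-6)/(d-2)<5$. So $A$ induces a $4$-cycle, and $|E(u)|\le d/3$ for all $u\in A$. If $u$ and $v$ are opposite on the cycle, then $\G(u)\setminus\G(v)=E(v)\setminus E(u)$, and this set has at least $d/3$ elements because $\G$ is spread. Hence $E(u)$ and $E(v)$ are disjoint and have size exactly $d/3$. If $u$ and $v$ are adjacent, then $b=1+|E(v)\setminus E(u)|$. Since $d/3$ is an integer, (1) shows that $E(u)$ and $E(v)$ are again disjoint. Thus $\kappa\ge4d/3$, a contradiction.

\vskip 2mm
{\it Case 3: $\delta=3$.}

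Here $\alpha$ is even, so $\alpha\ge6$, and $\kappa\le4j-2$. Now (2) gives $18(j-1)\le4(4j-2)$, that is, $j\le5$. But (3) gives $2j^2-13j+12\ge0$, which is false for $2\le j\le5$.

\vskip 2mm
{\it Case 4: $\delta=4$.}

By (4), $\alpha\ge4+2j/3$. Then (3) gives $(4+2j/3)(2+2j/3)(j-1)\le(16j/3-2)j$. This is equivalent to $4j(j-2)^2+38j\le72$, which is false for $j\ge2$.

\vskip 2mm
{\it Case 5: $\delta\ge5$.}

By (4), $\alpha\ge4+4j/3$. Since $\alpha-2\ge\delta$ and $\kappa<4j\delta/3$, (3) gives $(4+4j/3)(j-1)<4j^2/3$. Thus $j<3/2$, a final contradiction.
\qed

\section{Scheduling Theorem}

We now construct plans for spread graphs.

\vskip 3mm
\noindent{\bf Theorem \ref{main2}} {\it A spread graph of order $n$ and valency $d$ with an arc-regular group of automorphisms has gossip time $\lceil (n-1)/d\rceil$.}
\vskip 3mm

The case $d=1$ is trivial. Otherwise the theorem follows from Lemma~\ref{plan} and the next lemma, which will be used again in Section 6.

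\begin{lem}\label{total}
Let $\G$ be spread of valency $d\ge2$, and let $X$ be an arc-regular group of automorphisms. Then $\G$ has a total plan with respect to $X$.
\end{lem}
\demo Since $|X_o|=d$, the size of every cell divides $d$. Call a cell {\it open} if it has received positive weight but is not complete. Starting from the plan of length $1$, we add rounds so that each round completes at least one cell and the following property is preserved:
\begin{center}
$(*)$\quad at most one cell is open, and an open cell has size at most $d/3$.
\end{center}
Suppose that the current plan is not dominating, and put $I=U\cup\{o\}$. Then $I^*\ne\emptyset$. As $I\supseteq\G[o]$, the diameter of $\G$ is at least $3$. The set $\partial I$ is a union of incomplete cells, and by (P2) it contains the open cell if there is one.

\vskip 2mm
{\it Case 1: $\partial I$ contains a cell of size $d$, or two cells of size $d/2$.}

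These cells are not open, by $(*)$. Give them their full weight in the next round. Property $(*)$ is preserved.

\vskip 2mm
{\it Case 2: $\partial I$ contains no cell of size $d$, and at most one of size $d/2$.}

If $I^*=\{v\}$, then $X_o$ fixes $v$, so $X_o=X_v$ and $\G(v)$ is a cell of size $d$ in $\partial I$. Hence $|I^*|\ge2$.

We claim that the cells in $\partial I$ still need a total weight of at least $d$. If no cell is open, this follows from Proposition~\ref{conn}. Otherwise the open cell has received some weight $a\le d/3-1$, and Theorem~\ref{main1} gives $|\partial I|-a>d-1$, as claimed.

List the cells in $\partial I$, with the open cell first and the cell of size $d/2$ next, if these exist. In the next round, fill the cells in this order until weight $d$ has been used. The two special cells need at most $d/3+d/2<d$, so they are completed. At most one cell is left open, and its size is a divisor of $d$ less than $d/2$. Thus $(*)$ is preserved.

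\vskip 2mm
The process ends with a dominating plan, of length $q$ say. The vertex $o$ has a neighbour in $U$, and by (P2) so does every vertex of $U\setminus S$. The vertices of $S$ have neighbours in $U$ if $S$ contains an edge. They also do if $q\ge2$, because a cell completed in round $2$ is adjacent to $S$.

It remains to treat the case where $q=1$ and $\G$ has no triangle. Then $n\ge2d$, and equality would force $\G=K_{d,d}$, which is not spread. So at least $d$ vertices lie outside $\G[o]$, and all of them have neighbours in $S$. Add a second round by filling their cells in any order. This completes at least one cell, and the resulting plan is total.
\qed

\section{Structure Theorem}

In this section we prove Theorem~\ref{main3}. We begin with notation valid for any Cayley graph $\Cay(G,S)$ of valency $d$ with a complete rotation $\w$. Since $S$ generates $G$, the order of $\w$ is $d$. Write $S=\{s_i\mid i\in\ZZ_d\}$ with $\w(s_i)=s_{i+1}$. There is $\iota\in\ZZ_d$ such that $s_i^{-1}=s_{i+\iota}$ for all $i$. Put
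$$u_k=s_ks_0^{-1},\qquad r(x)=|S\cap xS|.$$
Thus $r(x)$ is the number of common neighbours of $1$ and $x$. We have
$$r(\w(x))=r(x^{-1})=r(x),\qquad r(xy)\ge r(x)+r(y)-d.$$

\begin{lem}\label{sym}
\begin{enumerate}
\item[\rm(1)] For an $\w$-invariant subgroup $L$, the set $\La(L)=\{k\mid u_k\in L\}$ is a subgroup of $\ZZ_d$, and $s_{i+k}s_i^{-1}\in L$ if and only if $k\in\La(L)$.
\item[\rm(2)] If $\w^l$ fixes $u_k$, then $\w^k$ fixes $u_l$, and $u_{k+l}=u_ku_l=u_lu_k$.
\end{enumerate}
\end{lem}
\demo Part (1) follows from $s_{i+k}s_i^{-1}=\w^i(u_k)$ and $u_{k+i}=\w^i(u_k)u_i$. The hypothesis of (2) says that $s_{k+l}=s_ks_0^{-1}s_l$. Inverting this equation and applying $\w^{-\iota}$, we obtain $s_{k+l}=s_ls_0^{-1}s_k$. The two equations give (2).
\qed

Now assume that the graph is twin-free and not spread. Choose $g\ne1$ with $r(g)>2d/3$. Let $\Om$ be the $\w$-orbit of $g$, let $K\le\ZZ_d$ be its stabiliser, and put $\mu=|\Om|=d/|K|$. Let $C$ be the subgroup of $G$ fixed pointwise by $K$. It is $\w$-invariant and contains $\Om$. Set
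$$\La=\La(C),\qquad \Delta=\{k\mid u_k\in\Om\}\subseteq\La .$$
Counting the pairs $(x,s)\in\Om\times S$ with $xs\in S$ gives $\mu\, r(g)=d|\Delta|$. Hence
\begin{equation}\label{delta}
|\Delta|>2\mu/3 .
\end{equation}

\begin{lem}\label{split}
We have $\ZZ_d=\La\oplus K$ and $|\La|=\mu$.
\end{lem}
\demo It suffices to show that $D=\La\cap K$ is trivial. For then $|\La|$ divides $\mu$, and (\ref{delta}) forces $|\La|=\mu$.

Suppose that $D\ne0$, and put $M=\La+K$ and $T=\{u_l\mid l\in D\}$. By Lemma~\ref{sym}(2), $T$ is a cyclic group isomorphic to $D$ which is fixed pointwise by $M$. Moreover,
\begin{equation}\label{comm}
u_{k+l}=u_ku_l=u_lu_k\qquad(k\in\La,\ l\in D).
\end{equation}

{\it Step 1: for $1\ne\tau\in T$, the set $\{i\mid \tau s_i\in S\}$ is a proper subgroup of $\ZZ_d$ containing $M$.}

Suppose that $\tau s_i\in S$. Then $\w^{-i}(\tau)=u_k$ for some $k$. This element is fixed by $M$, so $k\in\La$. It is also fixed by $\w^{k_0}$ for $k_0\in\Delta$. By Lemma~\ref{sym}(2), $\w^k$ fixes $u_{k_0}\in\Om$, so $k\in K$. Thus $\w^{-i}(\tau)\in T$. Conversely, $\w^{-i}(\tau)\in T$ implies $\tau s_i\in S$. Since $T$ is cyclic, the set in question is the stabiliser of the subgroup $\langle\tau\rangle$. It is proper because $1$ and $\tau$ are not twins.

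\vskip 2mm
{\it Step 2: $M$ has index $2$.}

Let $h$ be the index of $M$, so that $h\ge2$ by Step 1. Then $|\La/D|=|M/K|=\mu/h<|\Delta|$. Hence some two distinct elements $k,k'\in\Delta$ are congruent modulo $D$; call any such pair a {\it collision}. For a collision, $u_{k'}=\tau u_k$ with $1\ne\tau\in T$, and $r(\tau)\ge2r(g)-d>d/3$. By Step 1, $d$ is even, $M\le2\ZZ_d$, and $\tau s_i\in S$ exactly when $i$ is even.

For $x\in C$, let $\rho_0(x)$ and $\rho_1(x)$ be the proportions of the even and of the odd indices $i$, respectively, for which $xs_i\in S$. If $xs_i=s_{i'}$, then $i'-i\in\La$, so $i'$ and $i$ have the same parity. Therefore, for a collision $k,k'$ and an odd $i$, the elements $u_ks_i$ and $u_{k'}s_i$ cannot both lie in $S$.

On $\Om$ the sum $\rho_0+\rho_1$ is constant and exceeds $4/3$, so $\rho_1>1/3$ there. It follows that no three elements of $\Delta$ are congruent modulo $D$. Thus $2\mu/3<|\Delta|\le2\mu/h$, and $h=2$.

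\vskip 2mm
{\it Step 3: a count in $\La/D$.}

Now $M=2\ZZ_d$ and $|\La/D|=\mu/2$. Left multiplication by an element of $T$ permutes the $s_i$ with $i$ even. So, for $k\in\La$, the value $\rho_0(u_k)$ depends only on $k$ modulo $D$.

The set $\Om$ splits into two $M$-orbits $\Om_0$ and $\Om_1$, on which $(\rho_0,\rho_1)$ equals $(a,b)$ and $(b,a)$, respectively. We may assume $a\ge b$, so that $a>2/3$ and $b>1/3$. For a collision $k,k'$, the elements $u_k$ and $u_{k'}$ have the same value of $\rho_0$, and hence the same value of $\rho_1$. By Step 2 this value is at most $1/2$. So both elements lie in $\Om_0$, and
$$1/3<b\le1/2,\qquad a>5/6.$$
Put $\Delta_e=\{k\mid u_k\in\Om_e\}$ for $e=0,1$. Counting as for (\ref{delta}), with even indices only, we get $|\Delta_0|=a\mu/2$ and $|\Delta_1|=b\mu/2$. Fix $k_0\in\Delta_0$ and let $E=\Delta_0-k_0$. The images of $\Delta_0$, $E$ and $\Delta_1$ in $\La/D$ have sizes at least $a\mu/4$, $a\mu/4$ and $b\mu/2$. We show that these images are pairwise disjoint.

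For $k\in\Delta_0$ we have $u_{k-k_0}=\w^{-k_0}(u_ku_{k_0}^{-1})$, so $\rho_0(u_{k-k_0})\ge2a-1>b$. Thus the value of $\rho_0$ separates the image of $\Delta_1$ from the other two.

Next, a collision gives $x\in\Om_0$, $c\in M$ and $1\ne\tau\in T$ with $\w^c(x)=\tau x$. Since $M$ fixes $\tau$ and is transitive on $\Om_0$, we have $\w^c(u_k)=\tau u_k$ for all $k\in\Delta_0$. By (\ref{comm}), $\w^c$ fixes $u_ku_{k_0}^{-1}$. Hence $\w^c$ fixes $u_k$ for all $k\in E$, and for no $k\in\Delta_0$. By (\ref{comm}) again, this property depends only on $k$ modulo $D$. So the images of $\Delta_0$ and $E$ are disjoint.

We conclude that $\mu/2\ge(a+b)\mu/2>2\mu/3$, which is absurd.
\qed

Put $N=\langle\Om\rangle$. This is a nontrivial $\w$-invariant subgroup of $C$.

\begin{lem}\label{dense}
We have $\Om=\Om^{-1}$ and $|N|<2\mu$, and $\La$ fixes no element of $N$ other than $1$.
\end{lem}
\demo By Lemmas~\ref{sym}(1) and \ref{split},
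$$\sum_{x\in C}r(x)=d|\La|=d\mu .$$
Each of the orbits $\Om$ and $\Om^{-1}$ contributes more than $2d\mu/3$ to this sum, so they coincide. Let $Q=\Om\Om\setminus(\Om\cup\{1\})$. Then $r(x)>d/3$ for all $x\in Q$. Since $r(1)=d$, we get
$$d+2d\mu/3+d|Q|/3<d\mu,$$
that is, $|Q|<\mu-3$. The graph $\Cay(N,\Om)$ is arc-transitive of valency $\mu$, and in it $\partial(\Om\cup\{1\})=Q$. Proposition~\ref{conn} therefore gives $N=\{1\}\cup\Om\cup Q$. Hence $|N|<2\mu$, and $r$ is positive on $N$.

If $x\in N$ is fixed by $\La$, then it is fixed by $\w$. So $S\cap xS$ is nonempty and $\w$-invariant, and hence equals $S$. As there are no twins, $x=1$.
\qed

\noindent{\bf Proof of Theorem~\ref{main3}}\hskip10pt The subgroup $\La(N)$ of $\La$ contains $\Delta$, so it equals $\La$ by (\ref{delta}). In particular, $s_0^{-1}s_k=s_\iota s_{k+\iota}^{-1}\in N$ for all $k\in\La$.

Every $x\in\Om$ has the form $s_{i+k}s_i^{-1}$ with $k\in\La$. Since $K$ fixes $x$, we may take $i\in\La$. Then
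$$s_0^{-1}xs_0=(s_0^{-1}s_{i+k})(s_0^{-1}s_i)^{-1}\in N.$$
So $s_0$ normalises $N$. By $\w$-invariance so does every $s_i$, and $N$ is normal in $G$. The group $\La$ acts trivially on $G/N$, because $s_{i+k}\in Ns_i$ for $k\in\La$.

Let $\lambda=\w^k$ for a generator $k$ of $\La$. By Lemma~\ref{dense}, the map $\nu\mapsto\lambda(\nu)^{-1}\nu$ is a bijection of $N$. For $x\in G$, there is thus a unique $\nu\in N$ with $\lambda(\nu)^{-1}\nu=\lambda(x)x^{-1}$, that is, with $\lambda(\nu x)=\nu x$. Hence the subgroup $G_0$ of elements fixed by $\La$ is an $\w$-invariant complement to $N$.

Write $s_0=\nu_0x_0$ with $\nu_0\in N$ and $x_0\in G_0$. Then $s_{k+l}=\w^k(\nu_0)\w^l(x_0)$ for $k\in\La$ and $l\in K$. These $d$ elements are distinct. So the $\La$-orbit of $\nu_0$ has length $\mu$, and the $K$-orbit $S_0$ of $x_0$ has length $|K|$. Since $|N|<2\mu$, the only $\La$-orbit of length $\mu$ in $N$ is $\Om$. Thus $S=\Om S_0$. Conjugation by $G_0$ commutes with $\La$, so it preserves $\Om$.

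Finally, $S_0$ is the projection of $S$ to $G_0$, so it is inverse-closed and generates $G_0$. If $G_0\ne1$, then $1\notin S_0$, and $\w$ restricts to a complete rotation of $\G_0$. The identity $(\nu x)(\nu's)=\nu(x\nu'x^{-1})\cdot xs$, for $\nu'\in\Om$ and $s\in S_0$, gives the stated isomorphism.
\qed

\section{Gossip Time of Rotational Graphs}

It remains to combine the preceding results.

\vskip 3mm
\noindent{\bf Theorem \ref{main4}} {\it Every rotational Cayley graph of order $n$ and valency $d$ has gossip time $\lceil (n-1)/d\rceil$.}
\vskip 3mm

Let $\G=\Cay(G,S)$ have a complete rotation $\w$. The group $G\rtimes\langle\w\rangle$ is arc-regular, and for $o=1$ its cells are the $\w$-orbits. By Lemma~\ref{plan}, the theorem follows from the next two lemmas.

\begin{lem}\label{twinfree}
If $\G$ is twin-free and $\G\ne K_2$, then $\G$ has a total plan with respect to $G\rtimes\langle\w\rangle$.
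\end{lem}
\demo We use induction on $|G|$. If $\G$ is spread, apply Lemma~\ref{total}. Otherwise use the notation of Theorem~\ref{main3}, with $\mu=|\Om|$. Since $\mu>|N|/2$, we have $\Om\Om=N$. If $G_0=1$, then $S=\Om$ and the plan of length $1$ is total. If $G_0\ne1$, then the product structure of $\G$ gives the following property:
\begin{center}
$(**)$\quad if $xx'$ is an edge of $\G_0$, every vertex of $Nx$ has a neighbour in $\Om x'$.
\end{center}
Suppose that $\G_0=K_2$. Then $d=\mu$, and $\Om$ is a cell adjacent to $S$. Complete $S$ in round $1$ and $\Om$ in round $2$. This plan is total by $(**)$.

Now let $\G_0\ne K_2$. Twins in $\G_0$ would be twins in $\G$, so $\G_0$ is twin-free. By induction it has a total plan $(w_t)$; let $U_0$ be the corresponding union of complete cells. For each cell $O\ne\{1\}$ of $\G_0$, the set $\Om O$ is a cell of $\G$ of size $\mu|O|$, because $\ZZ_d=\La\oplus K$. Give it weight $\mu w_t(O)$ in round $t$, and give all other cells weight $0$.

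Condition (P1) holds since $d=\mu|S_0|$. Condition (P2) holds by $(**)$ and because $\Om S_0=S$. So we have a plan for $\G$ with $U=\Om U_0$, and it is total by $(**)$.
\qed

\begin{lem}\label{twins}
The graph $\G$ has a dominating plan with respect to some arc-transitive group.
\end{lem}
\demo For $K_2$ the plan of length $1$ is dominating. By Lemma~\ref{twinfree}, we may therefore assume that the subgroup $L=\{x\in G\mid xS=S\}$ has order $m\ge2$. This subgroup is $\w$-invariant and disjoint from $S$, and its left cosets are the classes of vertices with the same neighbours.

Since $LS=S$, Lemma~\ref{sym}(1) gives $Ls_i=\{s_{i+k}\mid k\in\La(L)\}$. Taking inverses, we obtain $s_{i+\iota}L=Ls_{i+\iota}$ for all $i$. Hence $L$ is normal in $G$. The graph $\G_0=\Cay(G/L,S/L)$ is twin-free of valency $d/m$, and $\w$ induces a complete rotation on it. By Lemma~\ref{twinfree}, or trivially if $\G_0=K_2$, it has a dominating plan with respect to an arc-transitive group $X_0$.

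The graph $\G$ arises from $\G_0$ by replacing each vertex by $m$ independent vertices and each edge by $K_{m,m}$. So the wreath product of the symmetric group of degree $m$ with $X_0$ is arc-transitive on $\G$. Its cells are $\{1\}$, $L\setminus\{1\}$, and the preimages of the cells of $\G_0$ other than the base vertex. Multiply all weights of the plan for $\G_0$ by $m$ and assign them to these preimages. The result is a plan for $\G$. It is dominating, because the plan for $\G_0$ is dominating and $L\setminus\{1\}$ is adjacent to $S$.
\qed

Theorem~\ref{main4} applies to the underlying graph of every balanced regular Cayley map. For elementary abelian groups it covers the unbalanced maps as well.

\begin{cor}\label{maps}
The underlying graph of any regular Cayley map of $\ZZ_p^r$ of valency $d$ has gossip time $\lceil (p^r-1)/d\rceil$.
\end{cor}
\demo By Proposition~\ref{dyl}, the graph is a Cayley graph of a normal vertex-regular subgroup of the automorphism group of the map. A generator of the vertex stabiliser acts on this subgroup by conjugation as a complete rotation.
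\qed

We close with two rotations to which the criterion of \cite{BKP} does not apply.

\begin{exam}
{\rm
(1) Let $G=\ZZ_{27}$, $S=\{\pm1,\pm8,\pm10\}$ and $\w(x)=17x$. The fixed points are the nonzero multiples of $3$, and they form a vertex cut. Here $L=\{0,9,18\}$ and $\G_0$ is a $9$-cycle. Round $t$ completes the cell $\{\pm t\}+L$ for $t=1,2,3,4$, and a fifth round completes $\{9,18\}$. Thus $\gt(\G)=5=\lceil26/6\rceil$.

\vskip 2mm
(2) Let $G=\ZZ_5\times\mathbb{F}_8$, $S=\{\pm1\}\times\mathbb{F}_8^*$ and $\w(x,y)=(-x,\zeta y)$, where $\zeta$ generates the multiplicative group $\mathbb{F}_8^*$. The fixed points $(0,1)$ and $(1,0)$ are adjacent. The graph is twin-free but not spread, with $N=\mathbb{F}_8$ and $\G_0$ a $5$-cycle. Rounds $1$ and $2$ complete $\{\pm1\}\times\mathbb{F}_8^*$ and $\{\pm2\}\times\mathbb{F}_8^*$, and a third round covers the remaining $11$ nonidentity elements. Thus $\gt(\G)=3=\lceil39/14\rceil$.}
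\end{exam}

\end{document}
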